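\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\E}{\mathbb E}

\begin{document}

\begin{center}
{\large\bf The average diameter of a bounded cell of a hyperplane arrangement can exceed the dimension}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the graph diameter of a bounded cell of a simple hyperplane arrangement. Deza, Terlaky and Zinchenko conjectured that its average over the bounded cells never exceeds the dimension. We show that this is false, even asymptotically. For some $\delta>0$ and every sufficiently large $d$, we construct a simple arrangement of $2d$ hyperplanes in $\R^d$ whose bounded cells have average diameter at least $(1+\delta)d$. The proportion of bounded cells that violate the Hirsch bound can be made arbitrarily close to one. The proof describes a cell by random signs, which turn two of its vertices into random walks, and shows that with high probability every edge path between these vertices is long.
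\end{abstract}

\section{Introduction}

The simplex method for linear programming moves along the edges of a polyhedron, so its performance is limited by the diameter of the graph of that polyhedron. Worst case examples say little about typical behavior, and much work has gone into averages. A classical way to average is to fix $n$ hyperplanes in $\R^d$ and choose the direction of each inequality at random. The feasible region, when it is not empty, is then a random cell of the arrangement of these hyperplanes. The hyperplanes are arbitrary, except that the arrangement is required to be \emph{simple}: any $d$ of them meet in a single point, and no $d+1$ have a common point.

Several measures of complexity are known to be small on average in this setting. Haimovich bounded the expected number of pivots of the shadow vertex method linearly in $d$ (see \cite[Section 0.7]{Borgwardt}). Dedieu, Malajovich and Shub \cite{DMS} obtained a bound linear in $d$ for the total curvature of the central path, averaged over the bounded cells. As a discrete counterpart of the latter result, Deza, Terlaky and Zinchenko \cite{DTZ} conjectured that
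\begin{equation}\label{conj}
\Delta_{\mathcal A}(d,n)\le d ,
\end{equation}
where $\Delta_{\mathcal A}(d,n)$ is the largest average diameter of a bounded cell in a simple arrangement of $n$ hyperplanes in $\R^d$ (see also \cite[Section 2.5]{KS}). They showed that the Hirsch bound, according to which a $d$-polytope with $f$ facets has diameter at most $f-d$, would give $\Delta_{\mathcal A}(d,n)\le d+2d/(n-1)$. Deza and Xie \cite{DX} proved (\ref{conj}) for $d=2$ and for $n\le d+2$. They also showed that for fixed $d$ and large $n$ most bounded cells of the cyclic arrangement are cubes, so that their average diameter comes arbitrarily close to $d$. Small cases in dimensions three and four were computed in \cite{DMMX}.

The Hirsch bound was disproved by Santos \cite{Santos}, and smaller examples were found by Matschke, Santos and Weibel \cite{MSW}. Very recently OpenAI has reported polytopes of superpolynomial diameter (see the introduction of \cite{CW}). A single polytope, however, does not decide (\ref{conj}). For $n=2d$ there are exponentially many bounded cells, while each has at most quasi-polynomial diameter \cite{KK}. Nor can an excess be amplified just by taking products, since the diameter lost in the ordinary cells accumulates together with the diameter gained in the exceptional ones.

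In this paper we disprove (\ref{conj}). Our main result, Theorem \ref{main}, gives simple arrangements of $2d$ hyperplanes in which nearly all bounded cells have diameter larger than $d$ by a constant factor. It follows that
\[
\Delta_{\mathcal A}(d,2d)\ge(1+\delta)d
\]
for an absolute constant $\delta>0$ and all large $d$ (Corollary \ref{cor}).

The idea is to build an arrangement in which almost nothing is lost on ordinary signs. A typical cell has two vertices such that nearly every basic variable must leave the basis on any short path between them, so their distance is almost $d$. The same arrangement contains many hidden copies of a counterexample to the Hirsch bound. A copy costs nothing when its signs are wrong, and forces additional pivots when they are right. We choose the parameters so that these rare gains outweigh the remaining loss.

Three ingredients come from earlier work. The hidden polytope is derived from that of Santos. Our block matrices realize the unions of oriented matroids of Lawrence and Weinberg \cite{LW}, and our greedy chains are a block version of the travels of Ram\'{\i}rez Alfons\'{\i}n \cite{RA}. The distribution of these chains is given by Wendel's theorem \cite{Wendel}.

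The paper is arranged as follows. Section 2 describes the cells of an arrangement made of blocks, and Section 3 specifies our blocks. The probabilistic model is set up in Section 4. In Section 5 we bound the distance between two vertices of a cell, and in Section 6 we show that the bound exceeds $d$ with high probability. Section 7 discusses the result. The construction of the main block is carried out in Appendix A, and a random walk estimate is proved in Appendix B.

\section{Arrangements made of blocks}

Throughout, $n=2d$ and $k=d-1$. A \emph{block} of rank $q$ is a real matrix with $q$ rows and with columns indexed by the positive integers, any $q$ of which are linearly independent. Let $G_1,\dots,G_{N+1}$ be blocks of ranks $q_1,\dots,q_{N+1}$, with $q_1+\dots+q_N=k$ and $q_{N+1}=1$. The partial sums $p_\nu=q_1+\dots+q_\nu$, including $p_0=0$, are called \emph{joints}.

Form a $d\times n$ matrix $A$ by stacking the first $n$ columns of the blocks, after multiplying column $j$ of $G_\nu$ by $\lambda^{\nu j}$. Here $\lambda$ is a large number, chosen after all other data. We consider the arrangement of the hyperplanes $\xi_j=0$ in the affine space
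\[
\cL=\{\xi\in\R^n:\ A\xi=(0,\dots,0,1)^T\}.
\]
Its cells are the nonempty sets
\[
P_s=\{\xi\in\cL:\ s_j\xi_j\ge0,\ \ 1\le j\le n\},
\]
where $s=(s_1,s_2,\dots)$ is a sequence of signs. It is convenient to take $s$ infinite, although $P_s$ depends only on its first $n$ terms.

Fix $s$. A set of $q+1$ columns $g_j$ of a block of rank $q$ is a \emph{positive circuit} if the vectors $s_jg_j$ have a linear dependency with positive coefficients. In rank one this means that the two signed entries have opposite signs. A \emph{chain} is a sequence $j_0<j_1<\dots<j_k$ such that
\[
\{j_{p_{\nu-1}},\dots,j_{p_\nu}\}\ \mbox{is a positive circuit of }G_\nu,\qquad \nu=1,\dots,N .
\]
We say that column $j_i$ is at \emph{level} $i$. An \emph{extended chain} $j_0<\dots<j_{k+1}$ satisfies this condition also for $\nu=N+1$. The next lemma expresses the union construction of \cite{LW} in our notation.

\begin{lemma}\label{vertices}
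For large $\lambda$ the space $\cL$ has dimension $d$ and the arrangement is simple. The supports of the vertices of $P_s$ and $P_{-s}$, taken together, are the chains with $j_k\le n$. There is a nonzero $\xi$ with $A\xi=0$ and all $s_j\xi_j\ge0$ if and only if there is an extended chain with $j_{k+1}\le n$.
\end{lemma}

\begin{proof}
Let $A_0$ be $A$ without its last row. Expand a maximal minor of $A$ or $A_0$ along the blocks. The highest power of $\lambda$ occurs only in the term that assigns the first $q_1$ columns to $G_1$, the next $q_2$ to $G_2$, and so on. Its coefficient is a product of nonzero minors. For large $\lambda$ all maximal minors of $A$ and $A_0$ are therefore nonzero, which gives the first assertion by Cramer's rule.

The dependency among the columns $j_0<\dots<j_k$ of $A_0$ has $i$th coefficient $(-1)^i$ times the minor that omits $j_i$. As $i$ ranges over $[p_{\nu-1},p_\nu]$, the columns that the leading term assigns to the blocks other than $G_\nu$ stay the same. On this range the dependency thus has, up to a common sign, the signs of the dependency among the columns $j_{p_{\nu-1}},\dots,j_{p_\nu}$ of $G_\nu$. Consecutive ranges overlap, so its signs agree with $s$ or with $-s$ exactly when the sequence is a chain. The same argument applied to $A$ gives the last assertion, since it suffices to consider $\xi$ of minimal support.
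\end{proof}

We identify vertices with their chains. Adjacent vertices differ by the exchange of one column, called a \emph{pivot}. In a pivot the level of every other column of the chain changes by at most one.

Let $\tau_\nu(j)$ be the least $j'$ such that $[j,j']$ contains a positive circuit of $G_\nu$. This is a nondecreasing function of $j$, and every chain satisfies
\begin{equation}\label{mono}
j_{p_\nu}\ge\tau_\nu(j_{p_{\nu-1}}).
\end{equation}
If $\tau_\nu(j)$ is finite, then $[j,\tau_\nu(j)]$ contains a positive circuit that includes both endpoints. Indeed, every positive circuit in this interval includes the right endpoint, by minimality. If one of them omits $j$, its signed vectors positively span $\R^{q_\nu}$. By Carath\'eodory's theorem and general position, $-s_jg_j$ is then a positive combination of $q_\nu$ of them, and we obtain a positive circuit that includes $j$.

The \emph{greedy} step from column $j$ through $G_\nu$ uses the lexicographically first positive circuit with endpoints $j$ and $\tau_\nu(j)$. Let $x_0=1<x_1<\dots<x_{k+1}$ be the extended chain built by greedy steps.

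\begin{lemma}\label{bounded}
One of $P_s,P_{-s}$ is a bounded cell if and only if
\begin{equation}\label{B}
x_k\le n<x_{k+1}.
\end{equation}
In this case the other one is empty.
\end{lemma}

\begin{proof}
By (\ref{mono}), no chain reaches a joint at an earlier column than the greedy one. By Lemma \ref{vertices}, the first inequality therefore says that one of $P_{\pm s}$ is nonempty, and the second says that the cone $\{A\xi=0,\ s_j\xi_j\ge0\}$ is trivial. If $\xi\in P_s$ and $\xi'\in P_{-s}$, then $\xi-\xi'$ is a nonzero element of this cone.
\end{proof}

\section{The choice of the blocks}

The construction depends on a large integer $B$. We fix $B$ first and then let $d\to\infty$. The letters $c,C$ denote positive absolute constants. Put
\begin{gather*}
B'=\lceil3\log_2B\rceil,\qquad W=B(2B+5),\qquad W'=B'(2B'+5),\\
K=4W'+10,\qquad q=2K,\qquad S=2W+2,\qquad \sigma=S+q .
\end{gather*}
Choose a multiple $r$ of $2\sigma$ with $2^{B/13}\le r\le2^{B/12}$, and let $R=r^9$. The relevant orders of magnitude are
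\begin{equation}\label{orders}
W,\sigma=O(\log^2r),\qquad W',q=O((\log\log r)^2).
\end{equation}
Write $k=k_0+\ell$, where $k_0$ is a multiple of $\sigma$ and $r^7\le\ell<r^7+\sigma$.

A \emph{period} consists of $S$ blocks of rank one, called \emph{filter rows}, followed by one block of rank $q$, called the \emph{gadget}. Our sequence of blocks consists of $k_0/\sigma$ identical periods, followed by $\ell+1$ \emph{terminal rows} with entries $\pm1$. The terminal rows will be chosen at random. The gadgets occupy the levels $[p,p+q]$ with $p\equiv S\pmod\sigma$ and $p<k_0$, and we speak of the gadget at $p$.

\subsection{The filter rows}

Let $\varphi_0(j)=1$, and let $\varphi_m(j)=(-1)^{\lfloor j/2^{m-1}\rfloor}$ for $m\ge1$. The first $S-2$ filter rows of a period are taken alternately from the two cyclic sequences
\[
\varphi_0,\dots,\varphi_B,\varphi_0,\dots\qquad\mbox{and}\qquad\varphi_0,\dots,\varphi_{B'},\varphi_0,\dots
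\]
The last two filter rows are $\varphi_0,\varphi_1$, in this order.

\begin{lemma}\label{filter}
Let $U\in\{B,B'\}$ and $0<\beta-\alpha<2^U$. For any $s$, the pair $\{\alpha,\beta\}$ cannot be a positive circuit of $2U+4$ consecutive filter rows of a period.
\end{lemma}

\begin{proof}
These rows include $\varphi_0,\dots,\varphi_U$. The numbers $\alpha,\beta$ differ in one of their lowest $U$ binary digits, so $s_\alpha s_\beta\varphi_m(\alpha)\varphi_m(\beta)$ takes both signs for $0\le m\le U$.
\end{proof}

\subsection{The gadget}

We use the following result. There is a $20$-dimensional polytope with $40$ facets and two vertices $u,v$ at distance $21$, such that every facet contains exactly one of $u,v$. It is the polar of the prismatoid in \cite[Theorem 1.2]{MSW}. The original example of Santos \cite{Santos}, in dimension $43$, would serve equally well.

A small generic translation of the facets makes this polytope simple. The simple vertices $u,v$ persist, and their distance does not decrease, because every new edge degenerates to an old edge or vertex. Taking a product with a cube and passing to slack variables, we obtain a simple $K$-dimensional polytope
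\[
Q=\{\eta\in\R^{2K}:\ H\eta=b,\ \eta\ge0\},\qquad H\in\R^{K\times2K}.
\]
All its vertices have supports of size $K$. It has vertices $u,v$, supported on the first and the last $K$ coordinates respectively, with
\begin{equation}\label{nonhirsch}
\mathrm{dist}_Q(u,v)>K .
\end{equation}

Divide the positive integers into consecutive \emph{windows} of $q+1$ columns, numbered $0,1,2,\dots$ Choose an odd integer $\rho$ with
\begin{equation}\label{rho}
|\rho(q+1)-4r|\le q+1 .
\end{equation}
Each even-numbered window $w$ is a \emph{left} window, and forms a \emph{pair} with the \emph{right} window $w+\rho$. The first $K$ columns of a window are its \emph{core} columns. The $2K$ core columns of a pair are identified, in order, with the coordinates of $Q$. Thus the left core is the support of $u$ and the right core is the support of $v$. Columns outside a given pair are \emph{foreign} to it.

\begin{lemma}\label{gadget}
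There is a block of rank $q$ with the following properties.
\begin{enumerate}
\item[(i)] Every window on which $s$ is constant is a positive circuit.
\item[(ii)] Suppose that $s$ is constant on a pair of windows contained in $[1,n]$. Let $J\subset[1,n]$ be a positive circuit with at most $K$ columns foreign to this pair. Then the core columns of the pair that belong to $J$ form the support of a vertex of $Q$.
\end{enumerate}
\end{lemma}

This block is our gadget. It is constructed in Appendix A.

\section{The probabilistic model}

Let the signs $s_j$ and the entries of the terminal rows be independent and uniform in $\{-1,1\}$. By a geometric variable we mean the number of tosses of a fair coin up to and including the first head. A sum $\Sigma_m$ of $m$ independent geometric variables has distribution $\cP(\Sigma_m=a)=\binom{a-1}{m-1}2^{-a}$. Stirling's formula gives, for large $m$,
\begin{equation}\label{local}
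\cP(\Sigma_m=a)\le\frac C{\sqrt m}\quad\mbox{for all }a,\qquad
\cP(\Sigma_m=a)\ge\frac c{\sqrt m}\quad\mbox{if }|a-2m|\le3\sqrt m .
\end{equation}

\begin{lemma}\label{steps}
Fix the blocks. Given $s_1,\dots,s_j$, the increment $\tau_\nu(j)-j$ is distributed as $\Sigma_{q_\nu}$. In particular, successive greedy steps have independent increments.
\end{lemma}

\begin{proof}
By Wendel's theorem \cite{Wendel}, $m+1$ vectors in general position in $\R^{q_\nu}$, multiplied by independent uniform signs, lie in an open half-space with probability $2^{-m}\sum_{i<q_\nu}\binom mi$. This equals $\cP(\Sigma_{q_\nu}>m)$. Reversing all signs does not affect the event, so we may condition on the first sign. Independence follows because the end of each step is a stopping time for the sequence $s$.
\end{proof}

Let $\cB$ be the event (\ref{B}). Whatever the terminal rows are, it has the probability of exactly $k$ heads in $n-1$ tosses:
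\begin{equation}\label{PB}
\cP(\cB)=\binom{2d-1}{d-1}2^{-(2d-1)}\ge\frac c{\sqrt d}.
\end{equation}
By Lemma \ref{bounded}, conditionally on $\cB$ and on the terminal rows, the nonempty one of $P_{\pm s}$ is a uniformly distributed bounded cell. We denote it by $P$.

We now select two vertices of $P$. Let $z_0=1<z_1<\cdots$ be the sequence built by greedy steps when the period is repeated forever. Thus $x_i=z_i$ for $i\le k_0$. Since $2r$ is a multiple of $\sigma$, the sequence
\[
y_i=z_{i+2r},\qquad 0\le i\le k_0,
\]
also satisfies the conditions for a chain up to level $k_0$. Continue it to level $k$ by greedy steps through the terminal rows. Let $\cE$ be the event
\begin{equation}\label{E}
y_k=x_k\qquad\mbox{and}\qquad x_{k+1}-x_{k_0}\le R .
\end{equation}
On $\cB\cap\cE$, both $X=(x_0,\dots,x_k)$ and $Y=(y_0,\dots,y_k)$ are vertices of $P$. The purpose of the terminal rows is to make this likely. The following estimate is proved in Appendix B.

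\begin{lemma}\label{merge}
For large $d$ we have $\cP(\cE\,|\,\cB)\ge1-C/r$.
\end{lemma}

It remains to single out the gadgets in which $X$ and $Y$ meet a copy of $Q$.

\begin{definition}\label{good}
Let $p\equiv S\pmod\sigma$. The sequence $z$ is \emph{aligned at $p$} if
\begin{enumerate}
\item[(a)] $z_p,\dots,z_{p+q}$ form a window on which $s$ is constant;
\item[(b)] $z_{p+q+W'}-z_{p-W'}=q+2W'+1$;
\item[(c)] $z_{p+q+W}-z_{p-W}<2^{B'}$.
\end{enumerate}
The gadget at $p$ is \emph{good} if $z$ is aligned at $p$ and at $p+2r$, and the two windows form a pair on which $s$ is constant.
\end{definition}

\section{Bounding the distance between $X$ and $Y$}

This section is deterministic. We assume that $\cB\cap\cE$ holds and that $d$ is large. We fix an edge path $X=J^0,J^1,\dots,J^L=Y$ in $P$ with $L\le2d$, and bound $L$ from below.

\subsection{The location of the vertices}

Let $m\ge0$ be a multiple of $\sigma$, and let $p\le p'\le k_0$ be joints. By (\ref{mono}) and periodicity, every chain satisfies
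\begin{equation}\label{barrier}
j_p\ge z_{p+m}\quad\Longrightarrow\quad j_{p'}\ge z_{p'+m}.
\end{equation}
It follows that every vertex of $P$ satisfies
\begin{equation}\label{strip}
z_p\le j_p<z_{p+R}\qquad\mbox{at all joints }p\le k_0 .
\end{equation}
The first inequality is (\ref{barrier}) with $m=0$. If the second failed, then (\ref{barrier}) and (\ref{E}) would give $j_{k_0}\ge z_{k_0}+R\ge x_{k+1}>n$.

Call a level $i$ \emph{regular} if $2R\le i\le k_0-2R$ and $z_{i+2R}-z_{i-2R}<2^B$. Over this range of $i$ the differences $z_{i+2R}-z_{i-2R}$ sum to at most $4Rn$. The number of irregular levels is therefore at most
\begin{equation}\label{irregular}
4Rn\,2^{-B}+4R+\ell+1\le d/r .
\end{equation}
By (\ref{strip}), if $i'$ is within distance $r$ of a regular level, every vertex satisfies
\begin{equation}\label{short}
j_{i'+1}-j_{i'}<2^B .
\end{equation}

\subsection{Lives and bonds}

A \emph{life} is a column together with a maximal interval of times $t$ at which it belongs to $J^t$. The pivot from $J^{t-1}$ to $J^t$, called pivot $t$, has one \emph{birth} and one \emph{death}. The level of the birth is measured in $J^t$, and that of the death in $J^{t-1}$.

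A life is \emph{ordinary} if it is present at time $0$ or $L$, its level at that time is regular, and its level always differs from that one by less than $r/2$. All other lives are \emph{exceptional}. An ordinary life cannot be present at both times $0$ and $L$, since its two levels would differ by $2r$. An ordinary life that is born must last until time $L$, and one that dies must be present at time $0$. Consequently:
\begin{align}
&\mbox{an ordinary life born at level $i$ has column greater than }z_{i+3r/2};\label{birth}\\
&\mbox{an ordinary life dying at level $i$ has column less than }z_{i+r/2}.\label{death}
\end{align}
In both cases $i\le k_0$.

A \emph{bond} is a pair of columns $\alpha<\beta$ together with a maximal interval of times at which they are consecutive members of $J^t$. Its \emph{length} is $\beta-\alpha$, and its level is that of $\alpha$. The levels visited by a bond form an interval. When a bond is at level $i$, and the block between the levels $i$ and $i+1$ is a filter row, it is a positive circuit of that row. Lemma \ref{filter} thus prevents short bonds from moving far.

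\begin{lemma}\label{few}
The number $F$ of exceptional lives present at time $0$ or $L$ is at most $16\sigma d/r$.
\end{lemma}

\begin{proof}
By (\ref{irregular}), at most $2d/r$ lives are at an irregular level at time $0$ or $L$. Every other life counted by $F$ visits at least $r/2$ levels that lie within distance $r/2$ of a regular level. At each of them it is the left member of a bond, which has length less than $2^B$ by (\ref{short}). Any $\sigma$ consecutive levels below $k_0$ include a run of at least $S/2\ge2B+4$ filter rows, so such a bond visits fewer than $\sigma$ levels. The life is therefore the left member of at least $r/(2\sigma)$ bonds. A pivot creates at most three bonds, so there are at most $k+3L\le7d$ bonds altogether. Hence $F\le2d/r+14\sigma d/r$.
\end{proof}

\subsection{Passing through a good gadget}

Call the gadget at $p$ \emph{clean} if it is good, $p$ is regular, and no exceptional life is born or dies at a level in
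\[
I_p=[p-W,\ p+q+W].
\]
The intervals $I_p$ are disjoint, since $S>2W$. By the \emph{content} of the gadget at time $t$ we mean the columns of $J^t$ at the levels $p,\dots,p+q$. A pivot changes the content by at most one exchange. Foreign and core columns refer to the pair of windows in Definition \ref{good}.

\begin{lemma}\label{foreign}
At every time, the content of a clean gadget has at most $K$ foreign columns.
\end{lemma}

\begin{proof}
Put $\theta=z_{p+r}$. Since $r/2\ge q+W$, cleanliness and (\ref{birth}), (\ref{death}) show that no column less than $\theta$ is born in $I_p$, and no column greater than or equal to $\theta$ dies in $I_p$.

Let $U\in\{B,B'\}$ and $W_U=U(2U+5)$. Suppose that $\alpha<\beta<\theta$ are consecutive members of the content at some time, with $\beta-\alpha<2^U$. We claim that
\begin{equation}\label{ancestor}
[z_i,z_{i+1}]\subset[\alpha,\beta]\qquad\mbox{for some }i\in[p-W_U,\ p+q-1+W_U].
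\end{equation}
To see this, follow the bond backwards in time. If it is not present at time $0$, it was created either by the birth of one of its members, or by the death of the only column between them. In the second case it arose from two bonds. We pass to the shorter one, whose length is at most half as large, and continue backwards. In this way we meet at most $U$ bonds, all contained in $[\alpha,\beta]$.

Consider the distance of the current level from $[p,p+q-1]$. There are $S$ filter rows on each side of this interval. By Lemma \ref{filter}, the distance grows by at most $2U+3$ while we follow one bond. It grows by at most $2$ when we pass to the next bond. It therefore never exceeds $W_U$, and both members of the current bond stay in $I_p$. Since they are less than $\theta$, creation by a birth is impossible. We thus arrive at a bond of $J^0=X$, which proves (\ref{ancestor}).

Now let $\alpha_1<\dots<\alpha_m$ be the members of the content that are less than $\theta$, and suppose that $m\ge5$. By (\ref{short}) we may apply (\ref{ancestor}) with $U=B$ to the first and the last of their bonds. This gives
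\[
z_{p-W}\le\alpha_2<\alpha_{m-1}\le z_{p+q+W}.
\]
By condition (c) of Definition \ref{good}, all bonds among $\alpha_2,\dots,\alpha_{m-1}$ have length less than $2^{B'}$. A second application of (\ref{ancestor}), now with $U=B'$, gives
\[
z_{p-W'}\le\alpha_3\le\alpha_{m-2}\le z_{p+q+W'}.
\]
By condition (b), only $2W'+1$ columns in this range lie outside the left window. Hence at most $2W'+5$ members of the content are foreign and less than $\theta$. This also holds trivially if $m\le4$.

For the columns greater than or equal to $\theta$ we follow bonds forwards in time, exchanging the roles of births and deaths. We arrive at bonds of $J^L=Y$ and use the alignment at $p+2r$. This gives the same bound, and the total is at most $4W'+10=K$.
\end{proof}

By Lemmas \ref{foreign} and \ref{gadget}, the core columns in the content of a clean gadget describe a vertex of $Q$ at every time. This vertex is $u$ at time $0$ and $v$ at time $L$, and in each pivot it stays fixed or moves along an edge. Let $t_1$ be the first time at which it is $v$, and let $t_0$ be the last time before $t_1$ at which it is $u$.

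\begin{lemma}\label{cost}
For a clean gadget, some pivot $t$ with $t_0<t\le t_1$ involves the birth or the death of an exceptional life.
\end{lemma}

\begin{proof}
Suppose not, and consider a pivot $t$ in this range. The content includes a right core column at time $t$, and a left core column at time $t-1$.

We first show that no left core column enters the content. It cannot be born there, by (\ref{birth}). It cannot move down to level $p+q$, since it would then be the largest member of the content. If it moves up to level $p$, the birth in this pivot takes place at a level $i<p$. Let $i'$ be the first joint with $i'\ge i$, so that $i'\le\min(p,i+q)$. By (\ref{birth}), the vertex $J^t$ has $j_{i'}\ge z_{i'+r}$. Then (\ref{barrier}) gives $j_p\ge z_{p+r}$, so $j_p$ is not in the left window.

Similarly, no right core column leaves the content. It cannot die there, by (\ref{death}). It cannot move down from level $p$, since it would have been the smallest member of the content. If it moves up from level $p+q$, the death in this pivot takes place at a level $i>p+q$. The vertex $J^{t-1}$ has $j_{p+q}\ge z_{p+q+r}$. Applying (\ref{barrier}) up to the last joint not exceeding $i$, we get $j_i\ge z_{i-q+r}$, contrary to (\ref{death}).

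Thus every move in $Q$ between the times $t_0$ and $t_1$ replaces a left core column by a right one. There are exactly $K$ such moves, which contradicts (\ref{nonhirsch}).
\end{proof}

We can now add up the contributions of the gadgets.

\begin{lemma}\label{distance}
Let $g$ be the number of good gadgets at regular levels. Then
\[
L\ge d+\frac g6-\frac{32\sigma d}{r}.
\]
\end{lemma}

\begin{proof}
Let $N_0$ be the number of lives present at neither of the times $0,L$, and $N_2$ the number present at both. There are $d+L$ lives, of which $2d-N_2$ are present at time $0$ or $L$. Hence
\begin{equation}\label{count}
L=d+N_0-N_2 .
\end{equation}
There are $N_0+F$ exceptional lives, and $N_2\le F$.

Each exceptional life has at most one birth and one death. Since the $I_p$ are disjoint, at most $2(N_0+F)$ of the $g$ gadgets fail to be clean.

Charge each clean gadget to a pivot given by Lemma \ref{cost}. At a time strictly between its $t_0$ and $t_1$, its content meets both windows, so that $j_p<z_{p+r}$ and $j_{p+q}\ge z_{p+q+r}$. By (\ref{barrier}), a vertex has this property for at most one gadget. Since $t_1-t_0\ge2$, a gadget charged to pivot $t$ has this property at time $t-1$ or $t$. Thus each pivot is charged at most twice, and there are at most $4(N_0+F)$ clean gadgets.

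We conclude that $g\le6(N_0+F)$. By (\ref{count}) we get $L\ge d+g/6-2F$, and Lemma \ref{few} completes the proof.
\end{proof}

\section{High-probability behavior}

Up to logarithms, the loss in Lemma \ref{distance} is of order $d/r$. We now show that the gain is nearly of order $d/\sqrt r$. The reason is that a random walk hits a prescribed point near its mean after $2r$ steps with probability of order $1/\sqrt r$.

\begin{lemma}\label{many}
For large $B$ there is $\kappa>0$, depending on $B$, such that for large $d$ the number of good gadgets is at least $r^{-0.6}d/(4\sigma)$ with probability at least $1-e^{-\kappa d}$.
\end{lemma}

\begin{proof}
By the past at a joint $p'$ we mean the signs up to column $z_{p'}$. Let $p\equiv S\pmod\sigma$, and condition on the past at a joint $p'$ with $r\le p-p'\le2r$. Prescribe a sign, and a window whose first column $j$ satisfies
\begin{equation}\label{target}
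|j-z_{p'}-2(p-p')|\le\sqrt r .
\end{equation}
We claim that $z$ is aligned at $p$, with this window and this sign, with probability at least
\begin{equation}\label{align}
c\,2^{-q-2W'}r^{-1/2}.
\end{equation}
We impose the following requirements and use Lemma \ref{steps}.

First, the increments between the levels $p-W$ and $p-W'$ should sum to at most $4W$. This has probability at least $1/2$ by Markov's inequality. The next $W'-2$ increments should equal $1$, which has probability $2^{2-W'}$. Given these increments, the independent quantity $z_{p-W}-z_{p'}$ should take the value that makes $z_{p-2}=j-3$. By (\ref{target}), (\ref{orders}) and (\ref{local}), this has probability at least $c/\sqrt r$.

The next two rows are $\varphi_0,\varphi_1$. The increments $(1,2)$ lead to $z_p=j$ with $s_j=s_{j-3}$, and the increments $(2,1)$ lead to $z_p=j$ with $s_j=-s_{j-3}$. We therefore reach $j$ with the prescribed sign with probability $1/8$. The remaining $q$ signs of the window agree with it with probability $2^{-q}$. In that case the greedy step uses exactly this window, by Lemma \ref{gadget}(i).

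Finally, the next $W'$ increments should equal $1$, and the following $W-W'$ should sum to at most $4W$. This has probability at least $2^{-W'-1}$. Conditions (a) and (b) of Definition \ref{good} now hold, and so does (c), because $q+2W'+1+8W<B^3\le2^{B'}$. This proves (\ref{align}).

Apply (\ref{align}) with $p'=p-r$. At least $c\sqrt r/q$ left windows satisfy (\ref{target}), and the corresponding events are disjoint. Given one of them, apply (\ref{align}) again, from the joint $p+q+W$ to the level $p+2r$. This time prescribe the paired right window and the same sign. Condition (\ref{target}) holds, since by (\ref{rho}) and (c) its left side is $O(B^3)$. Given the past at $p-r$, the gadget at $p$ is therefore good with probability at least
\[
c\,q^{-1}4^{-q-2W'}r^{-1/2}\ge r^{-0.6},
\]
where we have used (\ref{orders}).

Whether the gadget at $p$ is good is determined by the past at $p+3r$. Divide the gadgets with $p\ge r$ into $4r/\sigma$ classes according to $p$ modulo $4r$. Each class has at least $d/(8r)$ members, and its number of good members stochastically dominates a binomial variable with success probability $r^{-0.6}$. The lemma follows from the Chernoff bound applied to each class.
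\end{proof}

Combining the estimates of the last three sections, we arrive at our main result.

\begin{theorem}\label{main}
For every $\varepsilon>0$ there is $\delta>0$ with the following property. For every sufficiently large $d$ there is a simple arrangement of $2d$ hyperplanes in $\R^d$ such that
\begin{enumerate}
\item[(i)] a proportion at least $1-\varepsilon$ of its bounded cells have diameter at least $(1+\delta)d$;
\item[(ii)] the average diameter of its bounded cells is at least $(1+\delta)d$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix a large $B$ and let $d$ be large. By (\ref{PB}) and Lemma \ref{merge}, conditionally on $\cB$, both $\cE$ and the conclusion of Lemma \ref{many} hold with probability at least $1-C/r$. In this case (\ref{irregular}) gives $g\ge r^{-0.6}d/(4\sigma)-d/r$. Either the distance between $X$ and $Y$ exceeds $2d$, or Lemma \ref{distance} applies to a shortest path. Since $\sigma=O(\log^2r)$, in both cases
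\begin{equation}\label{final}
\mathrm{diam}(P)\ge(1+r^{-0.7})d .
\end{equation}
By averaging, there is a choice of the terminal rows for which (\ref{final}) holds for a proportion at least $1-C/r$ of the bounded cells. For this arrangement the average diameter is at least
\[
(1-C/r)(1+r^{-0.7})d\ge(1+r^{-0.8})d .
\]
It suffices to take $B$ so large that also $C/r\le\varepsilon$, and to put $\delta=r^{-0.8}$.
\end{proof}

\begin{corollary}\label{cor}
We have $\liminf_{d\to\infty}\Delta_{\mathcal A}(d,2d)/d>1$. In particular, the conjecture (\ref{conj}) is false in every sufficiently large dimension.
\end{corollary}

\section{Summary and discussion}

We have shown that the average diameter of a bounded cell of a simple arrangement can exceed the dimension by a constant factor. Our cells have at most $2d$ facets, so every cell counted in Theorem \ref{main}(i) violates the Hirsch bound. Choosing the directions of the inequalities at random therefore does not restore that bound, either in expectation or with any fixed positive probability.

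The argument rests on a comparison of two scales. When the two vertices are displaced by $2r$ levels, the proportion of columns that can stay in the basis along a short path is at most $r^{-1+o(1)}$. The density of gadgets that force additional pivots is at least $r^{-1/2-o(1)}$. Because of this gap, an excess of a single step in the hidden polytope is enough. The price is that $\delta$ is very small and the dimension very large. We have not tried to optimize either.

Two questions remain. Our construction uses $n=2d$, and it does not determine the behavior of $\Delta_{\mathcal A}(d,n)$ for fixed $d$ as $n\to\infty$. It also leaves open whether $\Delta_{\mathcal A}(d,n)$ is bounded by a constant multiple of $d$, or even by a polynomial in $d$ and $n$.

\appendix

\section{Construction of the gadget}

Here we prove Lemma \ref{gadget}. We first build a configuration for one pair of windows. We then place copies of it so that a few foreign columns have almost no effect on the core of any pair.

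Since $Q$ is bounded, $H\eta=0$ has no nonzero nonnegative solution. The vertices of $Q$ are nondegenerate, and a set of at most $K$ columns of $H$ contains $b$ in its cone only if it is the support of a vertex. By compactness these facts, and the list of vertex supports, are unchanged by small perturbations of $H$ and $b$. We may thus assume that any $K$ of the columns $h_1,\dots,h_{2K}$ of $H$ are independent. We may also fix $\epsilon_0>0$ such that
\begin{equation}\label{stable}
\begin{array}{c}
\mbox{a set of at most $K$ columns of $H$ whose cone contains a point}\\
\mbox{within distance $\epsilon_0$ of $b$ is the support of a vertex of $Q$.}
\end{array}
\end{equation}

Choose $f_1,\dots,f_{2K+2}\in\R^K$ of norm at most one, such that any $K$ are independent, the first $K+1$ sum to zero, and the last $K+1$ sum to zero. Two centered simplices in generic relative position will do. In $\R^q=\R^K\oplus\R^K$ consider the \emph{model} configuration consisting of
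\[
\mbox{the core vectors }(h_l,0)\qquad\mbox{and the \emph{guards} }(-b,f_l).
\]
Its left window consists of the first $K$ core vectors and the first $K+1$ guards, and its right window consists of the others. Each window has rank $q$ and a positive dependency: the guards have coefficient one, and the core vectors have the coefficients $(K+1)u$ or $(K+1)v$. Any $K$ model vectors are independent, as one sees by looking first at the second component and then at the first.

Let $V=\R^K\oplus0$ and $D_\Lambda(\zeta,\omega)=(\Lambda\zeta,\omega)$. To each pair $\pi$ that meets $[1,n]$ we assign the image of the model under $M_\pi D_\Lambda$, where $M_\pi$ is an invertible matrix. An odd-numbered window without a partner is treated as the right window of a pair whose left window is omitted. We claim that $M_\pi$ and $\Lambda$ can be chosen so that, for each $\pi$:
\begin{enumerate}
\item[(A)] any at most $K$ columns, none of which is a core column of $\pi$, are independent modulo $M_\pi V$;
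\item[(B)] if a linear combination of at most $K$ columns foreign to $\pi$ equals $M_\pi D_\Lambda(\zeta,\omega)$, then $\|\zeta\|\le\epsilon_0\|\omega\|$.
\end{enumerate}

For a set $T$ of at most $K$ model vectors, the subspace $D_\Lambda\,\mathrm{span}\,T$ converges as $\Lambda\to\infty$ to a subspace $Z_T$ of dimension $|T|$. This limit is the sum of the projection of $\mathrm{span}\,T$ on $V$ and the intersection of $\mathrm{span}\,T$ with $0\oplus\R^K$. Given $\pi$, take a set $T_\pi$ of guards and sets $T_{\pi'}$ of model vectors for $\pi'\ne\pi$, of total size at most $K$. The subspaces
\begin{equation}\label{subspaces}
M_\pi(V+\mathrm{span}\,T_\pi),\qquad M_{\pi'}Z_{T_{\pi'}}\quad(\pi'\ne\pi)
\end{equation}
have dimensions $K+|T_\pi|$ and $|T_{\pi'}|$, which sum to at most $2K$. For generic matrices their sum is therefore direct. There are finitely many such conditions, and we fix matrices that satisfy all of them.

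The space $V+\mathrm{span}\,T_\pi$ is invariant under $D_\Lambda$, so (A) holds for large $\Lambda$. For (B), take $T_\pi$ empty in (\ref{subspaces}). The span of the foreign columns converges to a subspace that meets $M_\pi V$ only at zero. Hence there is a constant $C_0$ such that, for all large $\Lambda$, every vector $M_\pi(\zeta',\omega)$ in this span satisfies $\|\zeta'\|\le C_0\|\omega\|$. Since $\zeta'=\Lambda\zeta$, (B) holds for large $\Lambda$. This proves the claim.

Now let $J\subset[1,n]$ consist of $2K+1$ columns, at most $K$ of them foreign to $\pi$. Suppose that they have a nonzero dependency whose coefficients on $\pi$ are nonnegative. Write $\eta\ge0$ for the coefficients of the core columns of $\pi$, and $\mu_l\ge0$ for those of its guards, with sum $\mu$. Let $M_\pi D_\Lambda(\zeta,\omega)$ be the contribution of the foreign columns. Then
\begin{equation}\label{dependency}
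H\eta=\mu b-\zeta,\qquad \sum_l\mu_lf_l=-\omega .
\end{equation}
The dependency is not supported on the core of $\pi$, since $H\eta=0$ forces $\eta=0$. By (A), at least $K+1$ of its nonzero coefficients lie outside this core. One of them must belong to a guard of $\pi$, so $\mu>0$. It also follows that $J$ has at most $K$ core columns of $\pi$. By (B) and (\ref{dependency}) we have $\|\zeta\|\le\epsilon_0\mu$, so $H\eta/\mu$ is within $\epsilon_0$ of $b$. By (\ref{stable}), the core columns of $\pi$ in $J$ form the support of a vertex.

Finally we put the columns in general position. Suppose that $J$ has $2K+1$ columns, at most $K$ of them foreign to $\pi$, and that its core is not a vertex support. We have just shown that the compact set of unit coefficient vectors on $J$ that are nonnegative on $\pi$ contains no dependency. This remains true after a small perturbation of the columns, and there are only finitely many $\pi$ and $J$. The windows also remain positive circuits. A small generic perturbation therefore gives (i) and (ii) for the columns defined so far. The remaining windows are filled, one at a time, with generic positive circuits. \hfill$\Box$

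\section{The merging of the two chains}

Here we prove Lemma \ref{merge}. Let $D_i=y_{k_0+i}-x_{k_0+i}$ for $0\le i\le\ell$. By Lemma \ref{steps}, $D_0=z_{k_0+2r}-z_{k_0}$ has mean $4r$ and is independent of $z_{k_0}$.

Given $s$, the signed entries of the terminal rows are independent and uniform. In each of these rows both chains advance by a geometric variable, and the greedy step is monotone. Thus $D_i$ is a nonnegative integer martingale, absorbed at zero. If $D_i>0$, then with probability at least $1/8$ the chain $x$ advances by two and the chain $y$ by one, so that $D_{i+1}=D_i-1$. The square root lies below its tangent at $D$, and at the point $D-1$ it does so by at least $D^{-3/2}/8$. Consequently
\[
\E\big[\sqrt{D_{i+1}}\ \big|\ D_i\big]\le\sqrt{D_i}-\tfrac1{64}D_i^{-3/2}\qquad\mbox{when }D_i>0 .
\]
Summing over $i$ and using $\E\sqrt{D_0}\le2\sqrt r$, we obtain
\[
\sum_{i<\ell}\cP(0<D_i\le r^3)\le128\,r^5 .
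\]
Moreover $\cP(D_i>r^3)\le4r^{-2}$, and $\cP(D_i>0)$ is nonincreasing in $i$. Since $\ell\ge r^7$, it follows that $\cP(D_\ell>0)\le132\,r^{-2}$. Markov's inequality also gives $\cP(x_{k+1}-x_{k_0}>R)\le2(\ell+1)/R\le Cr^{-2}$. Hence the complement $\cE^c$ of $\cE$ satisfies
\begin{equation}\label{Ec}
\cP(\cE^c)\le Cr^{-2}.
\end{equation}

We still have to condition on $\cB$. Given $s$, the joint distribution of the increments of the two chains in the terminal rows depends only on $D_0$. These increments and $D_0$ are therefore jointly independent of $z_{k_0}$, and they determine $\cE$. Once they are given, $\cB$ holds for at most $\Gamma=x_{k+1}-x_k$ values of $z_{k_0}$. Each value has probability at most $C/\sqrt d$, by (\ref{local}) and $k_0\ge d/2$. Since $\Gamma$ is geometric, the Cauchy--Schwarz inequality and (\ref{Ec}) give
\[
\cP(\cB\cap\cE^c)\le\frac C{\sqrt d}\,\E[\Gamma\,\mathbf 1_{\cE^c}]\le\frac{C}{r\sqrt d}.
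\]
Division by (\ref{PB}) proves the lemma. \hfill$\Box$

\end{document}
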